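# Fluctuations of SIR epidemics with edge dropping on configuration graphs under a sharp moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Britton, Leung and Sirl proved a functional central limit theorem (FCLT) for a Markov SIR epidemic with preventive dropping of edges, on a configuration multigraph with bounded degrees and over bounded time intervals. We prove it under a second moment condition on the degrees, uniformly on the whole time axis, for non-Markov dynamics, and also on uniform simple graphs. We prove their conjectured asymptotic normality of the final size, with a closed-form variance, including for outbreaks started by one infective. The moment condition is sharp, and for i.i.d. power-law degrees of infinite variance the final size has a stable limit.

## 1. Previous results and what is new

The best previous fluctuation results known to me are the following.

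* Ball, Britton, Leung and Sirl [1, Theorems 3.2 and 7.2] prove the FCLT just described. They conjecture an extension to unbounded degrees (Remark 3.2) and a CLT for the final size (Conjectures 6.1 and 7.1). They also expect dropping to give smaller variances than an equal increase in the recovery rate (Section 8).
* Ball [2] proves the final-size CLT without dropping, for general infectious periods and bounded degrees. He leaves simple graphs as an open question. It is remarked in [1] that his method should extend to dropping with bounded degrees.
* KhudaBukhsh, Woroszylo, Rempała and Koeppl [3] prove an FCLT for the Markov SI process, which has no recovery, on bounded time intervals and with a finite third moment.
* For the special case of the giant component, CLTs with unbounded degrees are due to Barbour and Röllin [4] and to Janson [5], who also treats simple graphs.

Laws of large numbers are in [6, 7]. Non-Gaussian fluctuations caused by hubs have recently been reported by Nogawa and Hasegawa [8].

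Theorem 1 removes four restrictions from the FCLT of [1]: bounded degrees, bounded time, the Markov property, and the use of a multigraph. Theorem 2 extends the epidemic CLT of [2] to dropping, unbounded degrees and simple graphs. Theorem 3 gives sharpness and stable limits for i.i.d. degrees. Corollary 4 proves the variance comparison expected in [1].

The proofs use thresholds in the manner of Sellke [9], random labels on half-edges as in Janson and Luczak [10], and a crossing argument as in Scalia-Tomba [11] and [2]. The main new step is a barrier argument in Section 4.

## 2. Model and results

### The graph

Vertices $v=1,\dots,n$ have degrees $d_v$, with even sum $m$ and maximum $d_{\max}$. Let CM be the multigraph obtained by pairing the half-edges uniformly. Let UG be CM conditioned to be simple, which is the uniform simple graph with these degrees.

The vertices of a set $\mathcal S$ are initially susceptible, and the others are infected at time 0. The *type* of a vertex is its degree together with its initial state. For $r=1,2$ we use the following condition.

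**(D$_r$)** The empirical distribution of types converges to a probability distribution, and $n^{-1}\sum_v d_v^r\to \mathbb E D^r\in(0,\infty)$, where $D$ is the degree under the limit.

This implies uniform integrability of the $d_v^r$, and $d_{\max}=o(n^{1/r})$. Put
$$\mu=\mathbb ED,\qquad g_n(s)=n^{-1}\sum_{v\in\mathcal S}s^{d_v},\qquad g=\lim g_n .$$

### The epidemic

Vertices carry i.i.d. marks. The mark of $v$ determines an infectious period $\Lambda_v\in(0,\infty]$ and a law on $(0,\infty]$. Given the marks, the half-edges $h$ of $v$ have independent delays $L_h$ with that law. Independently, each half-edge is *receptive* with probability $b\in(0,1]$.

A vertex infected at time $t_v$ recovers at $t_v+\Lambda_v$, and its half-edge $h$ *rings* at $t_v+L_h$. An edge is *used* when one of its halves first rings. If the other end is then susceptible, it is infected when its half of the edge is receptive, and otherwise the edge is dropped. The *effective degree* $e_v(t)$ is the number of unused half-edges at $v$.

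The model of [1] has infection, recovery and dropping rates $\beta,\gamma,\omega$. It is the case $\Lambda_v\sim\mathrm{Exp}(\gamma)$ and $b=\beta/(\beta+\omega)$, with $L_h$ an $\mathrm{Exp}(\beta+\omega)$ variable that is replaced by $\infty$ if it exceeds $\Lambda_v$.

Define
$$P_v=b\,\mathbb P(L_h<\infty\mid\text{mark of }v),\qquad p=\mathbb EP_v,\qquad q=1-p,\qquad c=\operatorname{Var}P_v .$$
In the model of [1], $P_v=b(1-e^{-(\beta+\omega)\Lambda_v})$, so
$$p=\frac{\beta}{\beta+\gamma+\omega},\qquad c=\frac{p^2\gamma}{\gamma+2\beta+2\omega}.$$

We always assume the non-degeneracy conditions $p>0$, $g'(1)>0$ and $q+g'(0)>0$, and one of the following.

* **(Pos)** $g'(1)<\mu$. A positive fraction of half-edges is initially infected.
* **(Tr)** $g'(1)=\mu$ and $pg''(1)>\mu$. A trace of infection starts a supercritical epidemic.

By convexity, the equation
$$\mu(z-q)=p\,g'(z)\tag{1}$$
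has a unique root $z\in(0,1)$, and $pg''(z)<\mu$. For large $n$ the same holds with $(m/n,g_n)$ in place of $(\mu,g)$, and that root $z_n$ tends to $z$. Put
$$\kappa=\frac{g'(z)}{\mu-pg''(z)}>0 .$$

### Results

Code the states recovered, infective and susceptible as $j=0,1,2$. An *observable* is a function $\varphi(d,j,e)$, defined for $0\le e\le d$, such that
$$|\varphi|\le C(1+d),\qquad |\varphi(d,j,e+1)-\varphi(d,j,e)|\le C .$$
Let $Y^\varphi(t)=\sum_v\varphi(d_v,j_v(t),e_v(t))$, where $j_v(t)$ is the state of $v$. Examples are the three counts $S(t),I(t),R(t)$, and every coordinate of the effective-degree vector of [1].

**Theorem 1.** Assume (D$_2$) and (Pos), and that $\Lambda_v$ and $L_h$ have no finite atoms. On both CM and UG, for any finite set of observables, the processes
$$n^{-1/2}\big(Y^\varphi(t)-n\,y_n^\varphi(t)\big),\qquad t\in[0,\infty],$$
converge jointly in distribution, in the uniform norm, to centred Gaussian processes that are continuous on $[0,\infty]$.

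The deterministic centring $y_n^\varphi$ is defined in Section 3. The limit is identified at the end of Section 4.

Let $T=S(0)-S(\infty)$ be the final size. Let $\mathcal E_n=\{T\ge\log n\}$ be the event of a major outbreak. Under (Pos) we shall see that $\mathbb P(\mathcal E_n)\to1$.

**Theorem 2.** Assume (D$_1$) and $\liminf\mathbb P(\mathcal E_n)>0$, and condition on $\mathcal E_n$.

(a) On CM and UG under (D$_2$), and on CM whenever $c=0$,
$$n^{-1/2}\big(S(\infty)-ng_n(z_n)\big)\Rightarrow N(0,\sigma^2),$$
where
$$\begin{aligned}\sigma^2={}&g(z)-g(z^2)+\kappa\big[\mu(z-q)-2pz\,g'(z^2)\big]\\&+\kappa^2\Big\{\mu\big[pq+2(z-q)^2\big]-p^2\big[g'(z^2)+z^2g''(z^2)\big]\Big\}\\&+c\,\kappa^2\big[\mathbb ED(D-1)-g''(z)\big].\end{aligned}\tag{2}$$
The last term is read as 0 if $c=0$.

(b) On CM, if $c>0$ and $V_n^2:=\sum_vd_v^2$ satisfies $V_n^2/n\to\infty$, then
$$S(\infty)-ng_n(z_n)=-\kappa\sum_vd_v(P_v-p)+o_P(V_n).$$
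If also $d_{\max}=o(V_n)$, the left side divided by $V_n$ tends to $N(0,c\kappa^2)$.

For bounded degrees and no dropping, (2) is the variance in [2]. With dropping, [1] proposes an expression containing four integrals. We derive (2) independently of that expression.

In the *i.i.d. model* the degrees are independent copies of $D$, with $0<\mathbb ED<\infty$. One uniformly chosen half-edge is deleted if their sum is odd, and the graph is then drawn given the degrees. The initial infectives form a uniform set of size $i_n=\varepsilon_0n+o(\sqrt n)$, with $\varepsilon_0\in[0,1)$. If $\varepsilon_0=0$, we assume that $i_n$ is a positive constant or tends to infinity.

**Theorem 3.** Consider the i.i.d. model, conditioned on $\mathcal E_n$.

(a) If $\mathbb ED^2<\infty$, then Theorem 1 (under its other hypotheses) and Theorem 2(a) hold with the non-random centrings $\lim_n y_n^\varphi$ and $g(z)$. An independent centred Gaussian term is added to each limit. For the final size its variance is
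$$(1-\varepsilon_0)\operatorname{Var}\big[z^D+\kappa D(q-z+pz^{D-1})\big]+\varepsilon_0\kappa^2(z-q)^2\operatorname{Var}D .$$

(b) If $\mathbb ED^2=\infty$, $\varepsilon_0>0$ and $c>0$, then on CM no deterministic centring makes $S(\infty)/\sqrt n$ tight.

(c) Suppose $\mathbb P(D>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. Choose $\ell_n$ with $n\mathbb P(D>\ell_n)\to1$. Then on CM,
$$\frac{ng(z)-S(\infty)}{\kappa\ell_n}\Rightarrow\zeta,\qquad \log\mathbb Ee^{it\zeta}=\mathbb E\int_0^\infty\big(e^{itxQ}-1-itxQ\big)\,\alpha x^{-\alpha-1}dx,$$
where $Q=P_1-1+z$.

Thus, in the model of [1] with $\gamma>0$ and i.i.d. degrees of finite mean, the FCLT on $[0,\infty]$ holds if and only if $\mathbb ED^2<\infty$.

**Corollary 4.** In the setting of Theorem 1, compare the Markov model with rates $(\beta,\gamma,\omega)$ to the one with rates $(\beta,\gamma+\omega,0)$. The limiting covariance kernel of $S$ in the first is at most that in the second, in the positive semidefinite order.

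We do not claim a real-time FCLT under (Tr), or any result for UG without (D$_2$).

## 3. Preliminaries

Write $\|f\|$ for the supremum norm, and $\|f\|_*$ for $\|f\|$ plus the total variation. A bar denotes centring: $\bar Y=Y-\mathbb EY$. We treat $[0,\infty]$ as a compact interval.

A sequence of processes is *C-tight* if, for every $\epsilon>0$, there is a finite set of continuous functions such that, for large $n$, the process is within $\epsilon$ of this set with probability at least $1-\epsilon$. Martingales started at 0 are C-tight if their jumps tend to 0 uniformly and their predictable brackets are uniformly Lipschitz [13, VI.3.26 and VI.4.13].

### Sums of independent processes

**Lemma 1.** For each $n$, let $f_1,\dots,f_n$ be independent càdlàg processes on a compact interval. Put $w_v=\|f_v\|_*$ and $Z_n=n^{-1/2}\sum_v\bar f_v$. Suppose
$$\lim_{k\to\infty}\limsup_n n^{-1}\sum_v\mathbb E[w_v^2;w_v>k]=0.$$

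(a) If $\sup_tn^{-1}\sum_v\mathbb Ef_v(t)^2\to0$, then $\mathbb E\|Z_n\|\to0$.

(b) If $\lim_{\epsilon\to0}\limsup_n\sup_{|s-t|\le\epsilon}n^{-1}\sum_v\mathbb E(f_v(s)-f_v(t))^2=0$, then $Z_n$ is C-tight.

(c) Suppose the $f_v$ are continuous in probability. Suppose also that either they are i.i.d. with a fixed law, or (D$_2$) holds, $w_v\le C(1+d_v)$, and the law of $f_v$ depends only on the type of $v$. Then $Z_n$ converges to a continuous centred Gaussian process. The same holds for vector-valued $f_v$.

*Proof.* Put $W^2=n^{-1}\sum w_v^2$ and $\rho^2=\sup_tn^{-1}\sum f_v(t)^2\le W^2$. For $s<t$,
$$n^{-1}\sum_v(f_v(t)-f_v(s))^2\le n^{-1}\sum_vw_v\operatorname{TV}_{(s,t]}(f_v).$$
The right side is additive over intervals and has total at most $W^2$. So the vectors $n^{-1/2}(f_v(t))_v$ are covered by $1+W^2/r^2$ Euclidean balls of radius $r$. Symmetrisation and Dudley's entropy bound [12, Sections 2.2–2.3] give
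$$\mathbb E\|Z_n\|\le C\,\mathbb E\int_0^\rho\sqrt{\log(2+W^2/r^2)}\,dr\le C(\mathbb EW^2)^{1/4}(\mathbb E\rho^2)^{1/4}.$$
In particular $\mathbb E\|Z_n\|\le C(\mathbb EW^2)^{1/2}$. Applying this last bound to $f_v^2\mathbf 1\{w_v\le k\}$ gives
$$\mathbb E\rho^2\le\sup_tn^{-1}\sum\mathbb Ef_v(t)^2+Ck^2n^{-1/2}+n^{-1}\sum\mathbb E[w_v^2;w_v>k].$$
These estimates prove (a).

For (b), apply them to $f_v(t)-f_v([t])$, where $[t]$ rounds down to a fine finite grid. In (c), the hypothesis of (b) holds by dominated convergence, and Lindeberg's theorem gives the finite-dimensional limits. ∎

### Vertices driven by a curve

For the rest of this section and Section 4, assume the hypotheses of Theorem 1. Let $F(t)=\mathbb P(L_h\le t)$ and $F_\infty=\mathbb P(L_h<\infty)$.

Give the half-edges independent uniform labels $U_h\in(0,1)$. For $v\in\mathcal S$, let $M_v$ be the largest label of a receptive half-edge at $v$, or 0 if there is none. For $h$ at $v$, define $M_h$ in the same way with $h$ omitted. For $v\notin\mathcal S$, put $M_v=M_h=2$.

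A *curve* is a Borel function $x:[0,\infty)\to(0,1]$, extended by $x=3$ on $[-\infty,0)$. Define
$$j_v(x,t)=\mathbf 1\{M_v<x(t)\}+\mathbf 1\{M_v<x(t-\Lambda_v)\},$$
$$\chi_h(x,t)=\mathbf 1\{U_h<x(t),\ M_h<x(t-L_h)\},$$
$$\varphi_v(x,t)=\varphi\Big(d_v,\,j_v(x,t),\,\sum_{h\in v}\chi_h(x,t)\Big).$$
Let $Y(x,t)=\sum_v\varphi_v(x,t)$ and $y_n(x,t)=\mathbb EY(x,t)/n$. For deterministic $x$ the summands are independent.

Adding a large multiple of $e+(1+d)j$ makes any observable nondecreasing in $j$ and $e$. By linearity we consider only such observables. Then $Y(x,t)$ is nondecreasing in $x$.

Write $X(x,t)=\sum_h\chi_h(x,t)$, which is the case $\varphi=e$. Put $G_n(u)=ng_n'(1-b+bu)/m$. Then
$$\mathbb EX(x,t)=m\,x(t)\,\mathcal T_nx(t),\qquad \mathcal T_nx(t)=1-\int_0^t\big[1-G_n(x(t-s))\big]\,dF(s).\tag{3}$$
Define $G$ and $\mathcal T$ in the same way from $g$ and $\mu$. By (D$_2$), $G_n\to G$ in $C^1[0,1]$.

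**Lemma 2.**

(a) The equations $\theta_n=\mathcal T_n\theta_n$ and $\theta=\mathcal T\theta$ have unique continuous nonincreasing solutions with values in $[0,1]$. Moreover $\|\theta_n-\theta\|\to0$ and $\theta(\infty)>0$.

(b) Let $K\delta(t)=\int_0^tG'(\theta(t-s))\,\delta(t-s)\,dF(s)$. The series $\mathcal R=\sum_{i\ge0}K^i$ converges in operator norm on bounded Borel functions, and $\mathcal R$ preserves $C[0,\infty]$.

(c) For all curves, $\|y_n(x)-y_n(x')\|\le C\|x-x'\|$. There is a bounded linear operator $\mathcal D$, preserving $C[0,\infty]$, such that
$$y_n(x_n)-y_n(x_n')=\mathcal D(x_n-x_n')+o(\|x_n-x_n'\|)$$
whenever $x_n,x_n'$ are nonincreasing curves tending uniformly to $\theta$. The same expansion holds for $\mathcal T_n$, with $K$ in place of $\mathcal D$ and without monotonicity.

The centring in Theorem 1 is $y_n^\varphi(t)=y_n(\theta_n,t)$. For $S(t)$ it equals $g_n(1-b+b\theta_n(t))$.

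*Proof.* (a) The maps preserve continuous nonincreasing functions with values in $[0,1]$. For large $\lambda$ they are contractions, uniformly in $n$, in the norm $\sup_te^{-\lambda t}|x(t)|$. This gives existence, uniqueness and locally uniform convergence.

Letting $t\to\infty$ shows that $1-b+b\theta(\infty)$ solves (1), so it equals $z$. Likewise $1-b+b\theta_n(\infty)=z_n$. Monotonicity now gives uniform convergence. Finally, $\theta(\infty)=1-F_\infty+F_\infty g'(z)/\mu>0$.

(b) We have $F_\infty G'(\theta(\infty))=pg''(z)/\mu<1$. Choose $t_0$ with $F_\infty G'(\theta(t_0))<1$, and put $w(t)=e^{\lambda\min(t,t_0+1)}$. Splitting the integral according to whether $t-s\ge t_0$ gives
$$\frac{Kw(t)}{w(t)}\le F_\infty G'(\theta(t_0))+G'(1)\int e^{-\lambda\min(s,1)}dF(s).$$
This is less than 1 for large $\lambda$. So $K$ is a contraction in the equivalent norm $\|\delta/w\|$. It preserves $C[0,\infty]$ by dominated convergence, since $F$ is continuous.

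(c) Fix $t$ and a vertex of degree $d$. Condition on all its variables except the labels. Each of $j_v$ and $\chi_h$ differs between $x$ and $x'$ with probability at most $2d\|x-x'\|$. Hence, conditionally and so also unconditionally,
$$\mathbb E|\varphi_v(x,t)-\varphi_v(x',t)|\le Cd^2\|x-x'\|.\tag{4}$$
Summing gives the Lipschitz bound.

For nonincreasing $x$, the numbers $x(t)$, $x(t-\Lambda_v)$ and $x(t-L_h)$ come in an order that does not depend on $x$. They cut $(0,1)$ into intervals, and $\varphi_v(x,t)$ is determined by which interval contains each label. The conditional mean is therefore a polynomial in those numbers whose arguments are nonnegative. By (4), its gradient has $\ell^1$ norm at most $Cd^2$ on the ordered simplex.

For fixed $d$, only finitely many polynomials occur. At each fixed $t\in[0,\infty]$ the polynomial is almost surely locally constant in $t$, because $\Lambda_v$ and $L_h$ have no finite atoms. Taylor's formula and dominated convergence now prove the expansion for each type, with an operator of norm at most $Cd^2$ that preserves $C[0,\infty]$. Sum over types, using (4) and (D$_2$) for the large degrees.

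The claim for $\mathcal T_n$ follows from $G_n\to G$ in $C^1$. ∎

**Lemma 3.** If $\delta\in C[0,\infty]$ and $x_n=(\theta_n+\delta/\sqrt n)\wedge1$, then $\|\bar Y(x_n)-\bar Y(\theta)\|=o_P(\sqrt n)$.

*Proof.* First let $\delta$ be a right-continuous step function with finitely many steps. Then $x_n$ is monotone on each of boundedly many intervals, so $\|\varphi_v(x_n,\cdot)\|_*\le C(1+d_v)$. By (4) and (D$_2$), Lemma 1(a) applies to $\varphi_v(x_n,\cdot)-\varphi_v(\theta,\cdot)$.

A continuous $\delta$ lies between two step functions at distance $\epsilon$. By monotonicity, $Y(x_n)$ lies between the two corresponding sums. Their means differ by at most $C\epsilon\sqrt n$. Let $\epsilon\to0$. ∎

## 4. Proof of Theorem 1 for CM

### Step 1: an exact representation

Build the graph as the epidemic runs. Start with $\Theta(0)=1$. When an unpaired half-edge rings, pair it with the other unpaired half-edge of largest label, and set $\Theta$ equal to that label. Treat simultaneous rings in a fixed order.

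Given the past, the labels of unpaired half-edges are i.i.d. uniform on $(0,\Theta)$. Each partner is therefore uniform, and this constructs the epidemic on CM.

No half-edge of a susceptible vertex has rung. Hence $t_v>t$ if and only if $M_v<\Theta(t)$. A half-edge $h$ at $v$ is unpaired at time $t$ if and only if $U_h<\Theta(t)$ and $t_v+L_h>t$. Since $\Theta$ is nonincreasing, this says $\chi_h(\Theta,t)=1$. Thus
$$Y^\varphi(t)=Y(\Theta,t).\tag{5}$$

Let $1=u_0>u_1>\dots>u_H$ be the successive values of $\Theta$. Put
$$\mathcal X(u)=m-2\#\{i\ge1:u_i\ge u\},$$
so that $X(\Theta,t)=\mathcal X(\Theta(t))$.

Let the level $u$ decrease from 1. Use the filtration generated by all marks, delays and receptivities, and by the labels that are at least $u$. In this filtration the measures
$$\nu_h(du)=\delta_{U_h}(du)-\mathbf 1\{U_h\le u\}\,du/u$$
define orthogonal martingales.

Set $J_h(u)=1$ if $u\in[u_i,u_{i-1})$ for some $i\le H$ and $h$ is an eligible partner in the $i$th pairing. Otherwise set $J_h(u)=0$. The first $i-1$ pairings determine whether another occurs and which half-edge rings in it. So $J_h$ is predictable, and
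$$\mathcal M(u)=\sum_h\int_{[u,1]}s^{-2}J_h(s)\,\nu_h(ds)$$
is a martingale. On $[\theta(\infty)/2,1]$ it has bounded jumps, and its bracket has Lipschitz constant $O(n)$. Hence $\mathcal M/\sqrt n$ is C-tight there.

For $u\ge u_H$,
$$\mathcal M(u)=\sum_{i\ge1:\,u_i\ge u}u_i^{-2}-\int_u^1s^{-3}(\mathcal X(s)-1)\,ds .$$
Integration by parts for $u^{-2}\mathcal X(u)$ gives
$$\mathcal X(u)=mu^2-2u^2\mathcal M(u)+1-u^2,\qquad u_H\le u\le1.\tag{6}$$

### Step 2: barriers

Define
$$W_n(t)=\frac{\bar X(\theta,t)+2\theta(t)^2\mathcal M(\theta(t))}{\mu\,\theta(t)\sqrt n}.$$
This sequence is C-tight by Lemma 1(c) and Step 1, and $W_n(0)=0$.

For fixed $\delta\in C[0,\infty]$, put $x=\theta_n+\delta/\sqrt n$ and $\hat\delta=\sqrt n\,(x\wedge1-\theta_n)\le\delta$. Combining (3), (6), Lemma 2(c) and Lemma 3 gives
$$\frac{X(x\wedge1,t)-\mathcal X(x(t))}{\mu\,\theta(t)\sqrt n}=K\hat\delta(t)-\delta(t)+W_n(t)+o_P(1),\tag{7}$$
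uniformly over those $t$ with $u_H\le x(t)\le1$.

Fix $\epsilon>0$, and take a finite set $\mathcal N\subset C[0,\infty]$ as in the definition of C-tightness of $W_n$. For $w\in\mathcal N$, let
$$\delta^\pm=\mathcal R(w\pm3\epsilon),\qquad x^\pm=\theta_n+\delta^\pm/\sqrt n .$$
With probability at least $1-\epsilon-o(1)$, some $w\in\mathcal N$ satisfies $\|W_n-w\|\le\epsilon$, and the errors in (7) are at most $\epsilon$ for all these finitely many $\delta^\pm$. Work on this event, with that $w$.

We claim that $x^-<\Theta<x^+$ at all finite times. This holds at time 0. Suppose it first fails at time $\tau$.

*Exit through $x^+$.* The process $\Theta$ jumps only downwards and $x^+$ is continuous, so $\Theta(\tau)=x^+(\tau)$. Also $\Theta\le x^+\wedge1$ on $[0,\tau]$. Hence
$$\mathcal X(x^+(\tau))=X(\Theta,\tau)\le X(x^+\wedge1,\tau).$$
But $K\hat\delta^+-\delta^+\le K\delta^+-\delta^+=-w-3\epsilon$. So the right side of (7) is at most $-\epsilon$, a contradiction.

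*Exit through $x^-$.* Put $u=x^-(\tau)$, so that $\Theta(\tau)\le u\le\Theta(\tau-)$. Suppose $\chi_h(x^-,\tau)=1$. Then $U_h<u$. Since $L_h>0$ and $x^-<\Theta$ before $\tau$, we also have $M_v<\Theta(\tau-L_h)$, so $h$ has not rung by time $\tau$. All pairings with $u_i\ge u$ occur by time $\tau$, so $h$ takes part in none of them. Hence
$$X(x^-,\tau)\le\mathcal X(u).$$
But $x^-\le1$ on $[0,\tau]$, so $K\hat\delta^-(\tau)=K\delta^-(\tau)$. The right side of (7) is then at least $\epsilon$, a contradiction.

This proves the claim. Since $\|\delta^\pm-\mathcal RW_n\|\le4\epsilon\|\mathcal R\|$ and $\epsilon$ is arbitrary,
$$\sqrt n\,(\Theta-\theta_n)=\mathcal RW_n+o_P(1)\tag{8}$$
in the uniform norm.

By (5) and monotonicity, $Y^\varphi$ lies between $Y(x^-)$ and $Y(x^+\wedge1)$. By Lemma 3 and the Lipschitz bound, each of these is within $C\epsilon\sqrt n+o_P(\sqrt n)$ of $\bar Y(\theta)+ny_n(\Theta)$. Here $y_n(\Theta)$ is the deterministic map $y_n$ evaluated at $\Theta$. Lemma 2(c) and (8) now give
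$$n^{-1/2}\big(Y^\varphi-ny_n(\theta_n)\big)=n^{-1/2}\bar Y(\theta)+\mathcal D\mathcal RW_n+o_P(1).\tag{9}$$

### Step 3: replacing the martingale by an independent sum

For $u>\theta(\infty)$, let $t(u)=\inf\{t:\theta(t)\le u\}$ and
$$J_h^\circ(u)=\mathbf 1\{U_h\le u,\ M_h\le\theta(t(u)-L_h)\}.$$
Put $J_h^\circ(u)=0$ for $u\le\theta(\infty)$. This process is predictable, because $\theta(t(u)-L_h)\ge u$. The martingales
$$\mathcal M_v(u)=\sum_{h\in v}\int_{[u,1]}s^{-2}J_h^\circ(s)\,\nu_h(ds)$$
are independent, and $\|\mathcal M_v\|_*\le Cd_v$. Doob's inequality gives
$$\mathbb E\sup_{u\ge\theta(\infty)}\Big|\mathcal M(u)-\sum_v\mathcal M_v(u)\Big|^2\le C\int_{\theta(\infty)}^1\mathbb E\sum_h|J_h(u)-J_h^\circ(u)|\,du .$$

We show that the right side is $o(n)$. For all but countably many $u$ in the range, $t=t(u)$ is positive and is the only solution of $\theta(t)=u$. Fix such a $u$ and a small $\epsilon>0$. By (8), with probability tending to 1,
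$$\|\Theta-\theta\|\le\epsilon\quad\text{and}\quad\Theta(t+\epsilon)<u<\Theta(t-\epsilon).$$
On this event $\chi_h(\Theta,t+\epsilon)\le J_h(u)\le\chi_h(\Theta,t-\epsilon)$. So both $J_h(u)$ and $J_h^\circ(u)$ lie between
$$\chi_h(\theta-\epsilon,\,t+\epsilon)\quad\text{and}\quad\chi_h((\theta+\epsilon)\wedge1,\,t-\epsilon).$$
By (3) and continuity, the expected sum of these gaps, divided by $n$, tends to 0 as $n\to\infty$ and then $\epsilon\to0$. The integrand is at most $m$, so dominated convergence applies.

Finally, apply Lemma 1(c) to the vectors
$$\Big(\varphi_v(\theta,t),\ \sum_{h\in v}\chi_h(\theta,t),\ \mathcal M_v(\theta(t))\Big).$$
Their centred sums, divided by $\sqrt n$, converge to a continuous Gaussian process $(\mathcal Z_1,\mathcal Z_2,\mathcal Z_3)$. Its covariance is the single-vertex covariance averaged over the limiting type distribution. By (9), the limit in Theorem 1 is
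$$\mathcal Z_1+\mathcal D\mathcal R\left(\frac{\mathcal Z_2+2\theta^2\mathcal Z_3}{\mu\theta}\right).$$
The argument applies jointly to finitely many observables. ∎

## 5. Proof of Theorem 2 for CM

In this section only (D$_1$) is assumed. Put $B_n^2=n+c\sum_vd_v^2$, so that $B_n=o(n)$.

### Step 1: exploration

Call $h$ *open* if $L_h<\infty$ and its partner is receptive. The receptivity coins are i.i.d. and independent of the pairing, so we may attach this coin to $h$ itself. The indicators $o_h$ of being open are then independent of the pairing. Given the marks, they are independent Bernoulli$(P_v)$ variables. A vertex is eventually infected exactly when it can be reached from an initial infective by a path that leaves each vertex through an open half-edge.

Redefine $M_v$, for $v\in\mathcal S$, as the maximum of all labels at $v$. An unpaired half-edge is *active* if it is open and its vertex is infected. Otherwise it is *dormant*. Let $\Pi$ be an independent Poisson process on $(0,1)\times\mathbb R_+$ with intensity $u^{-1}du\,dy$, and let $\tilde\Pi$ be its compensated version.

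Let $u$ decrease from 1, and let $A(u)$ be the number of active half-edges. While $A>0$, select an active half-edge. Pair it at the first of the following events.

* If the level reaches the label of a dormant half-edge, pair it with that half-edge, and infect that vertex if it is susceptible.
* If $\Pi$ has a point $(u,y)$ with $y\le A(u+)-1$, pair it with a uniformly chosen other active half-edge.

Every possible partner is chosen at rate $du/u$, so the pairing is uniform. Let $Z$ be the level at which $A$ reaches 0, and put $A=0$ below $Z$. Let $H$ be the number of pairings made.

For $u\ge Z$, the numbers of susceptible vertices and dormant half-edges are
$$\Sigma(u)=\sum_v\mathbf 1\{M_v<u\},\qquad\Phi(u)=\sum_h\chi_h(u),$$
where now, for $h$ at $v$,
$$\chi_h(u)=(1-o_h)\mathbf 1\{U_h<u\}+o_h\mathbf 1\{M_v<u\}.$$
These formulas define $\Sigma$ and $\Phi$ for all $u$.

The calculation giving (6) applies to $\mathcal X=A+\Phi$, with
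$$\mathcal M(u)=\sum_h\int_{[u,1]}s^{-2}\chi_h(s+)\,\nu_h(ds)+\int_{[u,1]\times\mathbb R_+}s^{-2}\mathbf 1\{y\le A(s+)-1\}\,\tilde\Pi(ds,dy).$$
Since $\mathbb E\Phi(u)=mqu+npu\,g_n'(u)$, we obtain, for $u\ge Z$,
$$A(u)=na_n(u)-\bar\Phi(u)-2u^2\mathcal M(u)+1-u^2,\tag{10}$$
where $a_n(u)=u[(u-q)m/n-pg_n'(u)]$. The limit $a=\lim a_n$ is negative on $(0,z)$ and positive on $(z,1)$. Also $a'(z)=zg'(z)/\kappa$.

On every compact subinterval of $(0,1)$, the processes $\mathcal M/\sqrt n$, $\bar\Sigma/\sqrt n$ and $\bar\Phi/B_n$ are C-tight. For $\mathcal M$ this follows as before. For $\Sigma$ and the open part of $\Phi$, use Lemma 1(b) and the bound $\sup_dd^ku^d<\infty$ for $u<1$. The centred closed part of $\Phi$ is
$$u\sum_h(p-o_h)+\sum_h(1-o_h)\big(\mathbf 1\{U_h<u\}-u\big).$$
The first sum has variance $O(B_n^2)$. Given the $o_h$, the second is a uniform empirical process with at most $m$ points.

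### Step 2: no outbreaks of intermediate size

We claim that, for some $\epsilon>0$,
$$\lim_{k\to\infty}\limsup_n\mathbb P(k\le H\le\epsilon n)=0.\tag{11}$$

Under (Pos), $A(1)/n\to p(\mu-g'(1))>0$ in probability, and $H\ge A(1)/2$. So $H>\epsilon n$ with probability tending to 1.

Under (Tr), reveal the $o_h$ at a vertex only when it is infected. Write $g(s)=\sum_k\pi_ks^k$, and choose $k_0$ with
$$p\sum_{k\le k_0}k(k-1)\pi_k>\mu .$$
The first $\epsilon n$ pairings infect at most $\epsilon n$ vertices. By uniform integrability, $A/n$ stays arbitrarily small during these pairings if $\epsilon$ is small and $n$ is large.

A pairing removes one active half-edge, or two if the partner is active. If it infects a vertex of degree $k$, it adds $p(k-1)$ active half-edges on average. So the increments of $A$, truncated above at $k_0$, are bounded and have conditional means bounded below by a positive constant. If $H=i$, the first $i$ increments have nonpositive sum. The Azuma–Hoeffding inequality gives $\mathbb P(H=i)\le e^{-\eta i}$ for $i\le\epsilon n$ and some $\eta>0$. This proves (11).

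Pairings occur at rate at most $m\,du/u$. So on $\{H>\epsilon n\}$ the level $Z$ is bounded away from 1, except with probability $o(1)$. Then (10) and the signs of $a$ force $Z\to z$ in probability on this event, and $T$ is of order $n$. Since $T\le H$, (11) shows that $\mathcal E_n$ and $\{H>\epsilon n\}$ differ by an event of probability $o(1)$.

### Step 3: linear expansion

On $\mathcal E_n$, expand the identities $A(Z)=0$ and $S(\infty)=\Sigma(Z)$, using (10) and C-tightness:
$$n\,(a'(z)+o_P(1))(Z-z_n)=\bar\Phi(z)+2z^2\mathcal M(z)+o_P(B_n),$$
$$S(\infty)-ng_n(z_n)=\bar\Sigma(z)+n\,(g'(z)+o_P(1))(Z-z_n)+o_P(\sqrt n).$$

Let $\mathcal M^\circ$ be $\mathcal M(z)$ with $A(s+)-1$ replaced by $na(s)$. By (10), the bracket of the difference is $o_P(n)$ on $\mathcal E_n$. Stopping when this bracket reaches $\eta n$, and letting $\eta\to0$, shows that the difference is $o_P(\sqrt n)$ on $\mathcal E_n$. Therefore, on $\mathcal E_n$,
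$$S(\infty)-ng_n(z_n)=\Xi_n+o_P(B_n),\qquad\Xi_n=\bar\Sigma(z)+\kappa\big(z^{-1}\bar\Phi(z)+2z\mathcal M^\circ\big).\tag{12}$$

Write $\Xi_n=\xi_0+\sum_v\xi_v$, where $\xi_0$ is the Poisson integral and $\xi_v$ collects the terms of vertex $v$. These variables are independent and centred. The variable $\xi_0$ has the law of a sum of $n$ i.i.d. variables with a fixed law of finite variance. Moreover,
$$\mathbb E\big[\xi_v+\kappa d_v(P_v-p)\big]^4\le C(1+d_v)^2.\tag{13}$$
Indeed, given $P_v$, the closed part of $\Phi(z)$ at $v$ is Binomial$(d_v,(1-P_v)z)$. The terms containing $\mathbf 1\{M_v<z\}$ have uniformly bounded moments. The martingale term has quadratic variation at most $Cd_v$, so the Burkholder–Davis–Gundy inequality applies.

In case (a), (13) gives $\sum_v\mathbb E\xi_v^4=o(n^2)$. By Lyapunov's theorem, $\Xi_n/\sqrt n$ is asymptotically normal, with the variance computed in Step 5.

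In case (b), (13) gives $\Xi_n=-\kappa\sum_vd_v(P_v-p)+O_P(\sqrt n)$. This proves the stated expansion. Lyapunov's theorem applies when $d_{\max}=o(V_n)$.

### Step 4: independence from the event $\mathcal E_n$

Along a subsequence, the number of non-isolated initial infectives either tends to infinity or is bounded. In the first case $A(1)\to\infty$ in probability, so $\mathbb P(\mathcal E_n)\to1$ by (11).

In the second case, choose $s_n$ with $ns_n\to\infty$ and $d_{\max}s_n\to0$. Put $\mathcal E_n'=\{Z<1-s_n\}$. For fixed $k$, the first $k+1$ pairings occur at rates of order $n$, so $\mathbb P(\mathcal E_n',H\le k)\to0$. By Step 2, $\mathbb P(\mathcal E_n\triangle\mathcal E_n')\to0$.

Call $v$ *early* if $M_v\ge1-s_n$. The event $\mathcal E_n'$ depends only on the set of early vertices, their variables, and $\Pi$ above level $1-s_n$. Modify $\Xi_n$ as follows.

1. Delete the terms of the initial infectives and of that part of $\Pi$.
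2. For each early $v\in\mathcal S$, replace $\xi_v$ by an independent sample from its law given that $v$ is not early.
3. Centre the sum.

The result $\Xi_n'$ is independent of $\mathcal E_n'$. A vertex of $\mathcal S$ is early with probability at most $d_{\max}s_n$. So (13) and the Cauchy–Schwarz inequality give
$$\mathbb E(\Xi_n-\Xi_n')^2\le C(d_{\max}s_n)^{1/2}B_n^2+Cns_n+C\sum_{v\notin\mathcal S}(d_v+cd_v^2).$$
This is $o(B_n^2)$ whenever $c\max_{v\notin\mathcal S}d_v^2=o(B_n^2)$, which covers both normal limits. Conditioning on $\mathcal E_n$ therefore does not change them.

### Step 5: the variance

For distinct half-edges $h,h'$ at a vertex $v\in\mathcal S$ of degree $d$,
$$\mathbb E\chi_h(z)=qz+pz^d,\qquad\mathbb E\chi_h(z)\chi_{h'}(z)=(q^2+c)z^2+(1-q^2-c)z^d .$$
For $v\notin\mathcal S$, omit the terms in $z^d$.

Put $r=(z^{-2}-1)/2$. On $\{M_v<z\}$, the vertex $v$ contributes $-rd$ to $\mathcal M^\circ$. Given that $h$ is closed and $U_h<z$, the half-edge $h$ contributes $-r$, and the other half-edges still contribute mean zero. Finally, $\mathbb E\Phi(s)/n+a(s)\to\mu s^2$.

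These facts and (1) give the following limits, after division by $n$. Here $\Sigma$ and $\Phi$ are evaluated at $z$.
$$\begin{aligned}
\operatorname{Var}\Sigma&\to g(z)-g(z^2),\\
\operatorname{Var}\mathcal M^\circ&\to\mu r,\\
\operatorname{Cov}(\Sigma,\mathcal M^\circ)&\to-rz\,g'(z),\\
\operatorname{Cov}(\Phi,\mathcal M^\circ)&\to-rz^2\big(\mu+pg''(z)\big),\\
z^{-1}\operatorname{Cov}(\Sigma,\Phi)&\to(1-qz)g'(z)-pz\,g'(z^2),\\
z^{-2}\operatorname{Var}\Phi&\to\mu(1-q^2)+c\,\mathbb ED(D-1)+(1-q^2-c)g''(z)\\
&\qquad-2pq\big[g'(z)+zg''(z)\big]-p^2\big[g'(z^2)+z^2g''(z^2)\big].
\end{aligned}$$
Insert these in (12). Substituting $pg'(z)=\mu(z-q)$ and $pg''(z)=\mu-g'(z)/\kappa$ gives (2). ∎

## 6. Simple graphs

Assume (D$_2$). We condition on simplicity through factorial moments, in the spirit of [5].

A *defect* is a loop or a pair of parallel edges, specified by its half-edges. Let $N$ be the number of defects of CM. Under (D$_2$) there is $\lambda<\infty$ such that
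$$\mathbb E\binom Nk\to\frac{\lambda^k}{k!}\quad\text{for every }k,\qquad\mathbb P(N=0)\to e^{-\lambda}.$$
This is the classical Poisson limit; see [14] and [15, Vol. 1, Chapter 7].

**Planted edges.** Both proofs remain valid, with the same centrings and limits, if we condition on the presence of any bounded number of specified edges. The remaining half-edges are then paired uniformly. Call the endpoints of the specified edges *exceptional*. Their total degree is $O(d_{\max})=o(\sqrt n)$.

In Section 4, run the construction on the remaining half-edges. A specified half-edge uses its own edge when it rings, without changing $\Theta$. The description of states and unpaired half-edges stays exact at every non-exceptional vertex, and (6) holds with $m-O(1)$ in place of $m$. So (5) and the counting relations in Steps 2 and 3 acquire errors $O(d_{\max})$. These are negligible, since the barrier argument has margin of order $\epsilon\sqrt n$.

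In Section 5, pass infection immediately along open specified half-edges. The formulas for $\Sigma$, $\Phi$ and $\mathcal M$ acquire errors $O(d_{\max})$. The extra infections only add to $A$, so (11) still holds, and $T\le H+O(1)$. In Step 4, count the exceptional vertices as early and delete their terms.

**Conditioning.** Let $f$ be bounded and Lipschitz. Let $\Gamma_n$ be $f$ of the normalised quantity, minus the expectation of $f$ under the claimed limit. For Theorem 2, multiply this by $\mathbf 1_{\mathcal E_n}$.

We have shown that the conditional mean of $\Gamma_n$, given the presence of $k$ specified defects, tends to 0. This holds along every sequence of choices of the defects, hence uniformly. Summing over the choices gives $\mathbb E[\Gamma_n\binom Nk]\to0$. The Bonferroni inequality
$$\Big|\mathbf 1\{N=0\}-\sum_{i<k}(-1)^i\binom Ni\Big|\le\binom Nk$$
then gives $\limsup_n|\mathbb E[\Gamma_n;N=0]|\le C\lambda^k/k!$. Let $k\to\infty$ and divide by $\mathbb P(N=0)$. This proves Theorems 1 and 2(a) for UG. ∎

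## 7. Proof of Theorem 3

By the law of large numbers, Theorems 1 and 2 apply conditionally on the types. The parity correction changes one degree by one, and has a negligible effect on the sums below.

**The event $\mathcal E_n$.** Its probability tends to 1 unless $i_n$ is constant, so suppose $i_n$ is constant. Choose the initial infectives after the degrees. Their neighbourhoods converge to independent Galton–Watson trees, with root degree $D$ and size-biased degrees elsewhere. This holds for CM under (D$_1$) and for UG under (D$_2$) [15, Vol. 2, Chapter 4].

The event $\{T\ge k\}$ is local. Together with (11), this shows that $\mathbb P(\mathcal E_n\mid\text{degrees})$ tends to the survival probability of a branching process with offspring mean $pg''(1)/\mu>1$. That probability is a positive constant.

The choice of initial infectives changes the sums below by $O_P(1)$. Given the types, $\mathcal E_n$ is asymptotically independent of $\Xi_n/B_n$, by Step 4 of Section 5. So conditioning on $\mathcal E_n$ does not alter the limits below.

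**(a)** The conditional Gaussian limits do not depend on the degrees. It therefore suffices to prove a CLT for the random centrings.

Let $y(\theta)=\lim y_n(\theta)$. Lemma 2 gives
$$\theta_n-\theta=\mathcal R(\mathcal T_n\theta-\theta)+o(\|\theta_n-\theta\|),$$
and hence
$$y_n(\theta_n)-y(\theta)=y_n(\theta)-y(\theta)+\mathcal D\mathcal R(\mathcal T_n\theta-\theta)+o(\|\mathcal T_n\theta-\theta\|).$$
Both $ny_n(\theta)$ and $m(\mathcal T_n\theta-\theta)$ are sums over vertices of continuous functions determined by the type, with $\|\cdot\|_*\le C(1+d_v)$. Their means are $ny(\theta)+o(\sqrt n)$ and $o(\sqrt n)$. Apply Lemma 1(c) separately to the initial susceptibles and the initial infectives. This gives the Gaussian limit.

For the final size, expanding $a_n(z_n)=0$ about $z$ gives
$$ng_n(z_n)=\sum_{v\in\mathcal S}z^{d_v}+(\kappa+o_P(1))\sum_vd_v\big(q-z+p\,\mathbf 1_{v\in\mathcal S}\,z^{d_v-1}\big).\tag{14}$$
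By (1), the second sum has mean $o(\sqrt n)$. The classical CLT gives the stated variance.

**(b)** Here $V_n^2/n\to\infty$ almost surely. Given the degrees, $V_n^{-1}\sum_vd_v(P_v-p)$ has mean 0, variance $c>0$, and uniformly bounded fourth moment. By the Paley–Zygmund inequality there is $\eta>0$ such that it lies at distance more than $\eta$ from any given number with probability at least $\eta$. Theorem 2(b) now rules out tightness at scale $\sqrt n$.

**(c)** Regular variation gives $V_n=O_P(\ell_n)$, $m-n\mu=O_P(\ell_n)$ and $\sqrt n=o(\ell_n)$. The terms $z^{d}$ and $dz^{d-1}$ in (14) are bounded, so
$$ng_n(z_n)-ng(z)=-\kappa(z-q)(m-n\mu)+o_P(\ell_n).$$
Put $Q_v=P_v-1+z$. Adding the expansion of Theorem 2(b) gives
$$ng(z)-S(\infty)=\kappa\sum_v\big(d_vQ_v-\mu\,\mathbb EQ\big)+o_P(\ell_n).$$
The variable $Q$ is bounded and independent of $D$, so
$$\frac{\mathbb P(\pm DQ>x)}{\mathbb P(D>x)}\to\mathbb E\,Q_\pm^\alpha .$$
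Also $\mathbb EQ=z-q>0$, so these two limits are not both zero. The classical stable limit theorem for i.i.d. sums gives the stated law. ∎

## 8. Proof of Corollary 4

For the process $S$, both models can be represented with $b=1$. Let $\Lambda_v\sim\mathrm{Exp}(\gamma)$. Let $L_h$ be an $\mathrm{Exp}(\beta)$ variable, replaced by $\infty$ if it exceeds $\min(\Lambda_v,\Omega_h)$, where $\Omega_h\sim\mathrm{Exp}(\omega)$.

With dropping, the $\Omega_h$ are independent and the mark is $\Lambda_v$. With increased recovery, all half-edges at $v$ share one variable $\Omega_v$, and the mark is $(\Lambda_v,\Omega_v)$. The function $F$ is the same in both models. So are $\theta$, $\mathcal R$, and the operator $\mathcal D$ for $S$.

Take a linear combination of the fluctuations of $S$ at finitely many times. By (9) and Step 3 of Section 4, its limiting variance is the type-averaged variance of a variable of the form
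$$\psi_0(M_v)+\sum_{h\in v}\psi(M_v,U_h,L_h).$$
The bounded functions $\psi_0$ and $\psi$ are the same in both models. A term with $U_h=M_v$ does not depend on $L_h$.

Condition on $M_v$ and on the half-edge attaining it, if there is one. The other labels are then i.i.d. Each remaining term has the same conditional law in both models. Two distinct such terms have conditional covariance
$$\operatorname{Var}\big(\mathbb E[\psi\mid M_v,\text{mark}]\ \big|\ M_v\big).$$
The inner expectation for dropping is the average over $\Omega_v$ of the inner expectation for increased recovery. By Jensen's inequality, this covariance is no larger with dropping. ∎
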